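\documentclass[11pt,leqno]{amsart}
\usepackage{times,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{nota}[equation]{Notation}
\newtheorem{notarem}[equation]{Notation and Remarks}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\O{{\mathcal O}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Orbifold singularities that the heat trace does not detect}
\author{Claude}
\date{Autonomous unpublished manuscript}

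\begin{abstract}
From their expansion of the heat trace, Dryden, Gordon, Greenwald and Webb deduced that an orbifold with a primary singular stratum of odd codimension is never isospectral to a manifold. We show that the corresponding statement fails in every even codimension, by constructing closed singular orbifolds and closed manifolds with the same Laplace spectrum on functions. Every finite group occurs as an isotropy group. These examples are disconnected; in each dimension $n\ge 11$ there is one with two components. We also determine exactly when a connected orbifold and a connected manifold carry metrics whose heat expansions agree to all orders. In dimension at least three, local orientability of the orbifold is necessary and sufficient. In dimension two there is one further, numerical, condition. Whether a connected singular orbifold can be isospectral to a manifold is not settled here.
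\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Riemannian orbifold} looks, near each of its points, like the quotient of a Riemannian manifold by a finite group of isometries. Points with nontrivial stabilizer are called \emph{singular}, and their presence is all that separates an orbifold from a manifold. Since the Laplacian on the functions of a closed orbifold has discrete spectrum, one may ask whether this spectrum reveals that singular points are present.

The main tool for this question is the small-time expansion of the heat trace. Building on work of H. Donnelly \cite{Don}, E. Dryden, C. Gordon, S. Greenwald and D. Webb \cite{DGGW} established the expansion for all closed orbifolds and separated the contributions of the singular strata. They concluded that a primary stratum of odd codimension prevents isospectrality with a manifold. They also distinguished singular orientable $2$-orbifolds of nonnegative Euler characteristic from smooth oriented surfaces. S. Richardson and E. Stanhope \cite{RS} identified the first of these obstructions as the failure of local orientability. Further heat coefficients of $2$-orbifolds were computed by E. U\c{c}ar \cite{Uc} and D. Schueth \cite{Sch}.

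In even codimension, the known results require extra hypotheses or extra data. A singular orbifold is not isospectral to a manifold if the two have a common finite Riemannian cover (Gordon and J.P. Rossetti \cite{GR}), or even isospectral finite covers (C. Sutton \cite{Su2}). B. Linowitz and J. Meyer \cite{LM} studied the question for locally symmetric spaces of nonpositive curvature. K. Gittins et al.\ \cite{G1} proved that the heat invariants on functions and on $1$-forms, taken together, detect singular sets of codimension at most three. In the opposite direction, there are singular orbifolds that are isospectral to manifolds on $p$-forms for certain $p\neq 0$ \cite{GR,G2}, and C. Farsi, E. Proctor and C. Seaton \cite{FPS} showed that spectra of singular orbifolds can converge to the spectrum of a manifold. For the Laplacian on functions we know of no earlier example, connected or not, of a singular orbifold isospectral to a manifold.

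We construct such examples. In every dimension $n\geq 11$ there is an isospectral pair consisting of a singular orbifold and a manifold, each with two components (Theorem \ref{thm.two}). With more components allowed, every even codimension and every finite isotropy group can be realized (Theorem \ref{thm.flat} and Corollary \ref{cor.sharp}), and there are locally symmetric examples in every dimension $n\ge 6$ (Theorem \ref{thm.six}). Thus the parity hypothesis in \cite[Theorem 5.1]{DGGW}, a theorem that does not assume connectedness, is sharp.

Our method is to write the contribution of the singular set, which is the heat trace of a manifold of lower dimension, as a \emph{difference} of heat traces of manifolds of full dimension. For this we use a linear relation among the dimension data of subgroups of $U(4)$. Dimension data were studied by M. Larsen and R. Pink \cite{LP} and applied to isospectrality by Sutton \cite{Su1}. Linear relations among them were discovered by J. An, J.-K. Yu and J. Yu \cite{AYY} and classified by J. Yu \cite{Yu}. The idea of reading a linear relation among spectra as a disconnected isospectral pair appears in the work of P. Doyle and Rossetti \cite{DR} on flat $2$-orbifolds.

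For connected orbifolds the question is recorded as open in \cite{RS,G1,G2}, and we do not resolve it. We do give a complete answer at the level of the heat expansion (Theorem \ref{thm.match}). Let $\O$ be a closed connected orbifold and $M$ a closed connected manifold of the same dimension $n\geq 3$. Then $\O$ and $M$ admit metrics with identical heat expansions if and only if $\O$ is locally orientable. When $n=2$, one must require in addition that the constant terms, which are topological, agree. So the obstructions found in \cite{DGGW} are the only ones that the expansion provides when the metrics are unrestricted.

Section \ref{sec.back} collects the facts about heat traces that we need. The isospectral pairs are built in Section \ref{sec.iso}, and Theorem \ref{thm.match} is proved in Section \ref{sec.match}; these two sections are independent of one another. Section \ref{sec.apps} draws consequences and gives an explicit connected pair whose heat traces differ by an exponentially small amount.

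\section{Orbifolds and their heat traces}\label{sec.back}

We use the definitions of \cite[Section 2]{DGGW}; in particular, the groups in orbifold charts act effectively. Manifolds and orbifolds are closed and all their components have the same dimension. They are assumed connected only where we say so.

\begin{notarem}\label{nota.trace}
The \emph{heat trace} of a Riemannian orbifold $\O$ with Laplace eigenvalues $\lambda_j$ is
$$Z_\O=Z_\O(t)=\sum_j e^{-\lambda_jt}.$$
Two orbifolds are isospectral if and only if their heat traces are equal. The heat trace is additive under disjoint unions and multiplicative under Riemannian products. We write $k\O$ for the disjoint union of $k$ copies of $\O$.

For an isometry $\gamma$ of a Riemannian manifold $X$, put $Z_X(\gamma)=\tr(\gamma^*e^{-t\Delta})$. This quantity is also multiplicative under products. If a finite group $\Gamma$ acts isometrically on $X$, then the eigenfunctions of $X/\Gamma$ are the $\Gamma$-invariant eigenfunctions of $X$. Hence
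\begin{equation}\label{eq.quot}
Z_{X/\Gamma}=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}Z_X(\gamma).
\end{equation}
\end{notarem}

\begin{exa}\label{exa.torus}
Let $T=\R^m/L$ be a flat torus and let $\gamma$ be a linear isometry preserving $L$. Then $\gamma$ permutes the eigenfunctions $e^{2\pi i\langle\mu,x\rangle}$, $\mu\in L^*$, so
$$Z_T(\gamma)=\sum_{\mu\in L^*,\ \gamma\mu=\mu}e^{-4\pi^2|\mu|^2t}.$$
This is the heat trace of a flat torus $T_\gamma$ of dimension $\dim\ker(\gamma-I)$, where a point counts as a torus of dimension zero. In particular,
\begin{equation}\label{eq.pillow}
Z_T(-1)=1\qquad\text{and}\qquad Z_{T/\pm1}=\tfrac12(Z_T+1).
\end{equation}
\end{exa}

\begin{dfn}
A singular stratum $N$ of $\O$ is \emph{primary} if its isotropy group $\Iso(N)$, acting on the tangent space of a chart, contains an element whose fixed subspace has dimension exactly $\dim N$. The orbifold is \emph{locally orientable} if all its isotropy groups preserve orientation.
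\end{dfn}

\begin{thm}[{\cite[Theorem 4.8]{DGGW}}]\label{thm.dggw}
Let $\O$ be a Riemannian orbifold of dimension $n$. As $t\to0^+$,
$$Z_\O\sim(4\pi t)^{-n/2}\sum_{j=0}^\infty a_jt^j+\sum_N\frac{(4\pi t)^{-\dim(N)/2}}{|\Iso(N)|}\sum_{j=0}^\infty t^j\int_Nb_j(N,x)\,d\vol_N(x),$$
where $N$ runs over the primary singular strata. Here $a_j$ is the integral over $\O$ of the same universal polynomial in the curvature and its covariant derivatives as for manifolds. The number $b_j(N,x)$ depends only on the germ of the Riemannian orbifold at $x$, and $b_0(N,x)>0$.
\end{thm}

\begin{thm}[{\cite[Theorem 5.1 and Erratum]{DGGW}, \cite{RS}}]\label{thm.rs}
For a Riemannian orbifold $\O$ of dimension $n$, the following are equivalent:
\begin{enumerate}
\item $\O$ is locally orientable;
\item $\O$ has no primary singular stratum of odd codimension;
\item the expansion of $(4\pi t)^{n/2}Z_\O$ contains only integer powers of $t$.
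\end{enumerate}
In particular, they all hold if $\O$ has the same heat expansion as a manifold.
\end{thm}

\begin{notarem}\label{nota.h}
For locally orientable $\O$ we define $h_j(\O)$ by
$$(4\pi t)^{n/2}Z_\O\sim\sum_{j=0}^\infty h_j(\O)\,t^j.$$
If the metric is changed only on a compact set of regular points, then by Theorem \ref{thm.dggw} the change in $h_j$ equals the change in $a_j$.

A locally orientable $2$-orbifold is a closed surface $|\O|$ with finitely many cone points, of orders $m_1,\dots,m_r$ say. Its Euler characteristic is $\chi(\O)=\chi(|\O|)-\sum(1-1/m_i)$. By \cite[Section 5]{DGGW}, for every metric the constant term in the expansion of $Z_\O$ is
\begin{equation}\label{eq.const}
\frac{h_1(\O)}{4\pi}=\frac{\chi(\O)}6+\sum_{i=1}^r\frac{m_i^2-1}{12m_i}
=\frac16\Bigl(\chi(|\O|)+\sum_{i=1}^r\frac{(m_i-1)^2}{2m_i}\Bigr).
\end{equation}
\end{notarem}

\section{Construction of isospectral pairs}\label{sec.iso}

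\begin{nota}\label{nota.K}
Consider the following closed subgroups of $U(4)$, the first two in block diagonal form:
\begin{align*}
K_1&=\{\diag(A,\overline A):A\in U(2)\},& K_2&=SU(2)\times O(2),\\
K_3&=SO(4),& K_4&=O(4).
\end{align*}
Let $K_0=SU(2)\times SO(2)$, the identity component of $K_2$. Integrals over compact groups are taken with respect to Haar probability measure.
\end{nota}

The first identity below is a small case of the linear relations among dimension data treated in \cite{AYY,Yu}. We include a direct proof.

\begin{lem}\label{lem.haar}
Every continuous class function $f$ on $U(4)$ satisfies
$$2\int_{K_1}f=\int_{K_0}f+\int_{K_3}f\qquad\text{and}\qquad
\int_{K_1}f-\int_{K_2}f=\int_{K_3}f-\int_{K_4}f.$$
\end{lem}

\begin{proof}
The function
$$F(\alpha,\beta)=f\bigl(\diag(e^{i\alpha},e^{-i\alpha},e^{i\beta},e^{-i\beta})\bigr)$$
is symmetric, and even in each variable. Put $x=\cos\alpha$ and $y=\cos\beta$, and let $[p]$ denote the mean of $pF$ over $(\R/2\pi\Z)^2$. The Weyl integration formula and the symmetries of $F$ give
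\begin{align*}
\int_{K_1}f&=[1-\cos(\alpha-\beta)]=[1-xy],\\
\int_{K_0}f&=[2\sin^2\alpha]=[2-x^2-y^2],\\
\int_{K_3}f&=\bigl[(1-\cos(\alpha-\beta))(1-\cos(\alpha+\beta))\bigr]=[(x-y)^2].
\end{align*}
Since $2(1-xy)=(2-x^2-y^2)+(x-y)^2$, the first identity follows.

Next we show that $f$ has the same mean over $K_2\setminus K_0$ as over $K_4\setminus K_3$. The eigenvalues of a random element of $K_2\setminus K_0$ are $1$, $-1$ and those of a Haar distributed element of $SU(2)$. Identify $\R^4$ with the quaternions. A random element of $K_4\setminus K_3$ is then $v\mapsto a\bar vb$, with $a$ and $b$ independent Haar distributed unit quaternions. Conjugation by $v\mapsto vb$ turns it into $v\mapsto c\bar v$, where $c=a\bar b$ is Haar distributed. The last map is a reflection on a plane containing $1$ and $c$, and is left multiplication by $-c$ on the orthogonal plane. Its eigenvalues are therefore $1$, $-1$ and those of $-c\in SU(2)$. As $-c$ is Haar distributed, the two means are equal.

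Call the common mean $\kappa$. Then $2\int_{K_2}f=\int_{K_0}f+\kappa$ and $2\int_{K_4}f=\int_{K_3}f+\kappa$. By the first identity, both sides of the second are equal to $\frac12(\int_{K_3}f-\kappa)$.
\end{proof}

\begin{nota}\label{nota.M}
Give the $15$-dimensional group $G=PU(4)$ a bi-invariant metric. Let $H_i$ be the image of $K_i$ in $G$, and give $G/H_i$ the quotient metric. Each $K_i$ meets the center of $U(4)$ in $\{\pm I\}$, so $H_i\cong K_i/\{\pm I\}$. Thus
$$M_0=G/H_0,\qquad M_1=G/H_1,\qquad M_2=G/H_2$$
are connected manifolds of dimension $11$, and
$$Y=G/H_3$$
is a connected manifold of dimension $9$. Since $H_3$ has index two in $H_4$, the map $Y\to G/H_4$ is a Riemannian double covering. Its deck transformation, a fixed point free isometric involution of $Y$, will be denoted by $\nu$.
\end{nota}

\begin{prop}\label{prop.diff}
We have
$$2Z_{M_1}-Z_{M_0}=Z_Y\qquad\text{and}\qquad Z_{M_1}-Z_{M_2}=\tfrac12\bigl(Z_Y-Z_Y(\nu)\bigr).$$
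\end{prop}

\begin{proof}
The Laplacian of $G/H_i$ is the Casimir operator of $G$ acting on right $H_i$-invariant functions. Let $V$ run over the irreducible representations of $G$, with Casimir eigenvalue $c(V)$, and regard the character $\chi_V$ as a class function on $U(4)$. By the Peter--Weyl theorem,
$$Z_{G/H_i}=\sum_V\dim V\,\dim V^{H_i}\,e^{-c(V)t},\qquad \dim V^{H_i}=\int_{K_i}\chi_V.$$
Lemma \ref{lem.haar} now gives the first formula, together with $Z_{M_1}-Z_{M_2}=Z_Y-Z_{G/H_4}$. Finally, $Z_{G/H_4}=\frac12(Z_Y+Z_Y(\nu))$ by \eqref{eq.quot}.
\end{proof}

\begin{thm}\label{thm.two}
Let $T$ be any flat $2$-torus, and set
$$\O_0=Y\times(T/{\pm1}),\qquad M_3=(Y\times T)/\langle(\nu,-1)\rangle.$$
Then the singular orbifold $\O_0\sqcup M_2$ is isospectral to the manifold $M_1\sqcup M_3$. Consequently, in every dimension $n\ge11$ there is a singular orbifold with two components that is isospectral to a manifold.
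\end{thm}

\begin{proof}
The singular set of $\O_0$ consists of four copies of $Y$, each of codimension two with isotropy of order two. Since $\nu$ has no fixed points, $M_3$ is a manifold. By \eqref{eq.quot} and \eqref{eq.pillow},
$$Z_{\O_0}=\tfrac12(Z_YZ_T+Z_Y),\qquad Z_{M_3}=\tfrac12\bigl(Z_YZ_T+Z_Y(\nu)\bigr).$$
Subtracting and applying Proposition \ref{prop.diff}, we obtain
\begin{equation}\label{eq.main}
Z_{\O_0}+Z_{M_2}=Z_{M_1}+Z_{M_3}.
\end{equation}
All four spaces are connected and of dimension $11$. For $n>11$, multiply each of them by a fixed flat torus of dimension $n-11$.
\end{proof}

Repeated use of Proposition \ref{prop.diff} allows strata of higher codimension.

\begin{thm}\label{thm.flat}
Let $m\ge2$, let $\Gamma$ be a finite subgroup of $SL(m,\Z)$, and give $T=\R^m/\Z^m$ a $\Gamma$-invariant flat metric. Put $k=\lfloor m/2\rfloor$ and $\O_\Gamma=Y^k\times(T/\Gamma)$. Then there are Riemannian manifolds $M$ and $M'$ of dimension $9k+m$, with $M$ possibly empty, such that $|\Gamma|\O_\Gamma\sqcup M$ is isospectral to $M'$.
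\end{thm}

\begin{proof}
Each $\gamma\in\Gamma$ is an orthogonal transformation of determinant one. Its fixed subspace therefore has even codimension $2j(\gamma)$, where $0\le j(\gamma)\le k$. By \eqref{eq.quot}, Example \ref{exa.torus} and Proposition \ref{prop.diff},
$$|\Gamma|\,Z_{\O_\Gamma}=\sum_{\gamma\in\Gamma}Z_Y^k\,Z_{T_\gamma}
=\sum_{\gamma\in\Gamma}Z_Y^{k-j(\gamma)}\,(2Z_{M_1}-Z_{M_0})^{j(\gamma)}\,Z_{T_\gamma}.$$
Expand the right side. It becomes an integer linear combination of the heat traces of the manifolds $Y^{k-j}\times M_1^i\times M_0^{j-i}\times T_\gamma$, where $j=j(\gamma)$ and $0\le i\le j$. Each of these has dimension
$$9(k-j)+11j+(m-2j)=9k+m.$$
Let $M'$ be the disjoint union, with multiplicities, of those that occur with positive coefficient, and let $M$ be the corresponding union of those that occur with negative coefficient.
\end{proof}

A different relation, coming from the symmetry of the hexagonal lattice, lowers the dimension to six.

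\begin{nota}\label{nota.six}
Write $S^d(r)$ for the round sphere of radius $r$. In the first two quotients below, $-1$ acts antipodally on both factors:
\begin{gather*}
E=\bigl(S^3(1)\times S^3(1/\sqrt3)\bigr)/{\pm1},\qquad
P=\bigl(S^5(1)\times S^1(1/\sqrt3)\bigr)/{\pm1},\\
W=S^3(1/2)\times S^1(1/\sqrt{12}).
\end{gather*}
Let $\sigma$ be the involution of $E$ induced by $\diag(1,1,-1,-1)$ on the second factor. Its fixed point set is nonempty and has codimension two. With $T$ a flat $2$-torus, define the singular $6$-orbifolds
$$\O_1=E/\langle\sigma\rangle,\qquad\O_2=W\times(T/{\pm1}).$$
\end{nota}

\begin{thm}\label{thm.six}
The orbifold $\O_1\sqcup2\O_2\sqcup3P$ is isospectral to the manifold $5E\sqcup(W\times T)$. Consequently, in every dimension $n\ge6$ there is a singular locally symmetric orbifold that is isospectral to a locally symmetric manifold.
\end{thm}

\begin{proof}
Let $\Lambda=\{(a,b)\in\Z^2:a\equiv b\bmod2\}$. For a polynomial $p$, put
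$$\langle p\rangle=\sum_{(a,b)\in\Lambda}p(a,b)\,e^{-(a^2+3b^2-4)t}.$$
Write $\langle p\rangle=\langle p\rangle_{\rm odd}+\langle p\rangle_{\rm even}$ according to the common parity of $a$ and $b$.

On $S^3(1)$ the spherical harmonics of degree $a-1$ have eigenvalue $a^2-1$ and multiplicity $a^2$. On $S^5(1)$ those of degree $a-2$ have eigenvalue $a^2-4$ and multiplicity $(a^4-a^2)/12$. The antipodal map acts on harmonics of degree $l$ by $(-1)^l$. It follows that
$$Z_E=\tfrac14\langle a^2b^2\rangle,\qquad Z_P=\tfrac1{24}\langle a^4-a^2\rangle.$$
The spectrum of $W$ consists of the numbers $4(k^2-1)+12l^2$, with $k\ge1$ and $l\in\Z$, each counted $k^2$ times. Setting $(a,b)=(2k,2l)$ gives
$$Z_W=\tfrac18\langle a^2\rangle_{\rm even}.$$
The traces of $\diag(1,1,-1,-1)$ on the spaces of spherical harmonics have generating function
$$\frac{1-z^2}{(1-z)^2(1+z)^2}=\frac1{1-z^2}.$$
They equal $1$ in even degree and $0$ in odd degree, so
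$$Z_E(\sigma)=\tfrac14\langle a^2\rangle_{\rm odd}.$$

In the coordinates $(x,y)=(a,\sqrt3\,b)$, rotation through $\pi/3$ is the map $(a,b)\mapsto\frac12(a-3b,a+b)$. It preserves both $\Lambda$ and $a^2+3b^2$. The average of a polynomial of degree four over the six powers of this rotation equals its average over $SO(2)$. For $x^4$ and $x^2y^2$ the latter averages are $\frac38(x^2+y^2)^2$ and $\frac18(x^2+y^2)^2$. Hence $\langle a^4\rangle=9\langle a^2b^2\rangle$, and therefore
$$9Z_E-6Z_P=\tfrac14\langle a^2\rangle=Z_E(\sigma)+2Z_W.$$
Together with \eqref{eq.quot} and \eqref{eq.pillow}, this yields
\begin{align*}
Z_{\O_1}+2Z_{\O_2}+3Z_P&=\tfrac12Z_E+Z_WZ_T+\tfrac12\bigl(Z_E(\sigma)+2Z_W+6Z_P\bigr)\\
&=5Z_E+Z_{W\times T}.
\end{align*}
Products with a flat torus give the examples of dimension greater than six.
\end{proof}

\section{Matching of the heat asymptotics}\label{sec.match}

\begin{thm}\label{thm.match}
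Let $\O$ be a connected orbifold and $M$ a connected manifold, both of dimension $n\ge2$. The following are equivalent:
\begin{enumerate}
\item there are smooth Riemannian metrics on $\O$ and $M$ for which $Z_\O$ and $Z_M$ have the same asymptotic expansion, to all orders, as $t\to0^+$;
\item $\O$ is locally orientable and, if $n=2$, the orders $m_i$ of its cone points satisfy
\begin{equation}\label{eq.cond}
\chi(M)=\chi(|\O|)+\sum_i\frac{(m_i-1)^2}{2m_i}.
\end{equation}
\end{enumerate}
When these conditions hold, the metrics may be chosen to coincide with any given metrics outside a given ball in the regular part of $\O$ and a given ball in $M$.
\end{thm}

To prove the theorem we adjust one coefficient at a time by a rapidly oscillating conformal change. M. van den Berg, P. Gilkey and K. Kirsten \cite{BGK} used successive perturbations of this general kind to make the heat coefficients of a manifold grow arbitrarily fast. Our perturbations move a given coefficient in only one direction, but we are free to place each of them on either $\O$ or $M$. A fixed point argument then gives exact equality of all the coefficients at once.

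Let $\tau$, $\rho$ and $R$ denote the scalar, Ricci and full curvature. Recall that
$$a_0=\vol,\qquad a_1=\frac16\int\tau,\qquad a_2=\frac1{360}\int\bigl(5\tau^2-2|\rho|^2+2|R|^2\bigr).$$
For the higher coefficients we need the following result of T. Branson, P. Gilkey and B. {\O}rsted.

\begin{prop}[\cite{BGO}]\label{prop.bgo}
For each $j\ge3$ there is a constant $\kappa_j>0$ such that, on every closed Riemannian manifold,
$$a_j=(-1)^j\kappa_j\int\Bigl((j^2-j-1)|\nabla^{j-2}\tau|^2+2|\nabla^{j-2}\rho|^2\Bigr)+\int\mathcal P_j.$$
Here $\mathcal P_j$ is a universal polynomial in $R$ and its covariant derivatives, all of whose terms have degree at least three.
\end{prop}

\begin{nota}\label{nota.A}
Fix a nonzero real function $f\in C_c^\infty((0,1)^n)$ with $\int f=0$. Let $\delta$ be the Euclidean metric on $\R^n/\Z^n$, and put
$$A_j(\epsilon)=a_j(e^{2\epsilon f}\delta)-a_j(\delta).$$
Each $A_j$ is a smooth function of $\epsilon$. Let $J=\{0,1,2,\dots\}$ if $n\ge3$, and let $J=\{0,2,3,\dots\}$ if $n=2$.
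\end{nota}

\begin{lem}\label{lem.quad}
For every $j\ge0$ there is a constant $Q_j$ with $A_j(\epsilon)=Q_j\epsilon^2+O(\epsilon^3)$ as $\epsilon\to0$. If $j\in J$ and $j\ge1$, then $Q_j\ne0$.
\end{lem}

\begin{proof}
We have $A_0(\epsilon)=\int(e^{n\epsilon f}-1)=O(\epsilon^2)$ because $\int f=0$. Write $u=\sum_i\partial_i^2f$. The scalar curvature of $e^{2\epsilon f}\delta$ is
$$\tau=-e^{-2\epsilon f}\bigl(2(n-1)\epsilon u+(n-1)(n-2)\epsilon^2|df|^2\bigr).$$
Integration by parts shows that $A_1$ has the stated form, with
$$Q_1=\tfrac16(n-1)(n-2)\int|df|^2.$$
This is nonzero for $n\ge3$.

Since $f$ is nonzero and compactly supported, so is $u$. In particular $u$ is not a polynomial, and none of the tensors $\nabla^lu$ vanishes identically. The formulas for the curvature of a conformal metric, with the identity $\int|\nabla^2f|^2=\int u^2$, show that modulo $O(\epsilon^3)$ the integrals of $\tau^2$, $|\rho|^2$ and $|R|^2$ equal $\epsilon^2\int u^2$ multiplied by $4(n-1)^2$, $n(n-1)$ and $4(n-1)$, respectively. Thus
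$$Q_2=\tfrac1{60}(n-1)(3n-2)\int u^2>0.$$

Now let $j\ge3$. The curvature and all its covariant derivatives are $O(\epsilon)$, so $\mathcal P_j=O(\epsilon^3)$. By Proposition \ref{prop.bgo}, $A_j$ has the stated form and
\[
(-1)^jQ_j\ge4(n-1)^2(j^2-j-1)\,\kappa_j\int|\nabla^{j-2}u|^2>0.\qedhere
\]
\end{proof}

\begin{nota}\label{nota.D}
For $\phi\in C_c^\infty(\R^n)$, let $D_j(\phi)$ be the change in the integral defining $a_j$ when the Euclidean metric is multiplied by $e^{2\phi}$. Because the integrand is local, $D_j$ is additive on functions with disjoint supports. It is also continuous under $C^\infty$ convergence of functions supported in a fixed compact set. Put $\sigma_0=1$, and let $\sigma_k$ be the sign of $Q_k$ for the other $k\in J$.
\end{nota}

\begin{lem}\label{lem.step}
Let $k\in J$, let $C\subset\R^n$ be a closed cube, and let $B,\eta>0$. There are smooth functions $\phi_s$, $0\le s\le B$, supported in the interior of $C$, such that $\phi_0=0$, each $D_j(\phi_s)$ is continuous in $s$, and for all $s\in[0,B]$:
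\begin{enumerate}
\item $|D_k(\phi_s)-\sigma_ks|\le\eta$;
\item $|D_j(\phi_s)|\le\eta$ for $0\le j<k$;
\item $\|\phi_s\|_{C^{k-1}}\le\eta$ if $k\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=0$, choose a smooth $\psi\ge0$ supported in the interior of $C$ with $\int\psi=1$, and put $\phi_s=\frac1n\log(1+s\psi)$. Then $D_0(\phi_s)=s$.

Let $k\ge1$ and let $\ell$ be the side length of $C$. Divide $C$ into $N^n$ cubes of side $r=\ell/N$. Let $f_N$ be the function that equals a translate of $x\mapsto f(x/r)$ on each of them and vanishes outside $C$. Set
$$\phi_s=\epsilon f_N,\qquad\text{where}\quad\epsilon=r^k\Bigl(\frac s{\ell^n|Q_k|}\Bigr)^{1/2}.$$
Multiplying all lengths by $r$ multiplies $a_j$ by $r^{n-2j}$. Hence Lemma \ref{lem.quad} gives
$$D_j(\phi_s)=N^nr^{n-2j}A_j(\epsilon)=\frac{Q_j}{|Q_k|}\,s\,r^{2(k-j)}+O(r^{3k-2j})$$
as $N\to\infty$, uniformly for $s\in[0,B]$. Moreover $\|\phi_s\|_{C^{k-1}}=O(r)$, again uniformly. All three conditions therefore hold once $N$ is large.
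\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.match}]
That (i) implies (ii) follows from Theorem \ref{thm.rs} and \eqref{eq.const}.

Assume (ii). Alter the given metrics inside the given balls so that each ball contains an isometric copy of the same small open Euclidean cube $U$. For the resulting metrics put
$$d_j=h_j(\O)-h_j(M).$$
Choose pairwise disjoint closed cubes $C_k$, $k\in J$, all lying in one compact subset of $U$.

We define numbers $B_k$, families $\phi_{k,s}$ and functions $E_{k,j}:[-B_k,B_k]\to\R$ by induction on $k\in J$. Given the data for the indices $i<k$, set
\begin{equation}\label{eq.B}
B_k=|d_k|+2+\sum_{i\in J,\ i<k}\ \max_{|x|\le B_i}|E_{i,k}(x)|.
\end{equation}
Let $\phi_{k,s}$ be the family given by Lemma \ref{lem.step} for the cube $C_k$, with $B=B_k$ and $\eta=2^{-k}$. To a number $x\in[-B_k,B_k]$ we associate the following operation: multiply the metric by $\exp(2\phi_{k,|x|})$, on $\O$ if $\sigma_kx\ge0$ and on $M$ if $\sigma_kx<0$. By \ref{nota.h}, this operation changes $h_j(\O)-h_j(M)$ by
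$$E_{k,j}(x)=\begin{cases}\phantom{-}D_j(\phi_{k,|x|})&\text{if }\sigma_kx\ge0,\\-D_j(\phi_{k,|x|})&\text{if }\sigma_kx<0.\end{cases}$$
Since $\phi_{k,0}=0$, each $E_{k,j}$ is continuous. By Lemma \ref{lem.step},
\begin{equation}\label{eq.E}
|E_{k,k}(x)-x|\le1,\qquad|E_{k,j}(x)|\le2^{-k}\quad\text{for }j<k.
\end{equation}

Let $\mathcal B=\prod_{k\in J}[-B_k,B_k]$. For $\mathbf x=(x_k)\in\mathcal B$, perform the operations associated with all the $x_k$ simultaneously. For each $l$, Lemma \ref{lem.step}(iii) gives $\|\phi_{k,|x_k|}\|_{C^l}\le2^{-k}$ whenever $k>l$. So the sum of the functions placed on $\O$, and likewise the sum of those placed on $M$, converges in $C^\infty$ to a function with compact support in $U$. We thus obtain smooth metrics on $\O$ and $M$. By \ref{nota.h} and \ref{nota.D}, the difference $h_j(\O)-h_j(M)$ for these metrics is
$$F_j(\mathbf x)=d_j+\sum_{k\in J}E_{k,j}(x_k).$$
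By \eqref{eq.E} the series converges uniformly on $\mathcal B$, so $F_j$ is continuous in the product topology.

Define $\Phi:\mathcal B\to\R^J$ by $\Phi(\mathbf x)_j=x_j-F_j(\mathbf x)$. From \eqref{eq.B} and \eqref{eq.E},
$$|\Phi(\mathbf x)_j|\le|d_j|+\sum_{k\in J,\ k<j}|E_{k,j}(x_k)|+|x_j-E_{j,j}(x_j)|+\sum_{k>j}2^{-k}\le B_j.$$
Hence $\Phi$ is a continuous self-map of $\mathcal B$, which is a compact convex subset of the locally convex space $\R^J$. By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point. The corresponding metrics satisfy $h_j(\O)=h_j(M)$ for every $j\in J$. The only index not covered is $j=1$ when $n=2$, and there equality follows from \eqref{eq.const} and \eqref{eq.cond}.
\end{proof}

\section{Applications}\label{sec.apps}

We first record the sense in which Theorem \ref{thm.rs} is optimal for the spectrum itself.

\begin{cor}\label{cor.sharp}
Let $\mathcal C$ be the class of Riemannian orbifolds, not necessarily connected, that are isospectral to a manifold.
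\begin{enumerate}
\item A positive integer is the codimension of a primary singular stratum of some member of $\mathcal C$ if and only if it is even.
\item Let $\Gamma$ be a finite subgroup of $GL(m,\Z)$. Some member of $\mathcal C$ has a point modelled on the origin of $(\R^m/\Gamma)\times\R^d$, for some $d$, if and only if $\Gamma\subset SL(m,\Z)$.
\item Every finite group is isomorphic to an isotropy group of a member of $\mathcal C$.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity in (i) and (ii) is Theorem \ref{thm.rs}. Sufficiency in (ii) is clear for trivial $\Gamma$ and is otherwise given by Theorem \ref{thm.flat}. For (i), take $\Gamma=\{\pm I\}\subset SL(2k,\Z)$; the singular strata of $\O_\Gamma$ are then primary and of codimension $2k$. For (iii), the sum of two copies of the regular representation embeds a finite group $\Gamma$ in $SL(2|\Gamma|,\Z)$.
\end{proof}

The proof of Theorem \ref{thm.rs} rests on spectral invariants that are additive under disjoint unions and vanish on manifolds. No invariant of this kind detects the singularities of all connected orbifolds, even if it is built from the whole spectrum.

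\begin{cor}\label{cor.additive}
Let $I$ be an invariant of $11$-dimensional Riemannian orbifolds, with values in an abelian group, that depends only on the spectrum and is additive under disjoint unions. If $I$ vanishes on all connected manifolds, then it vanishes on the connected singular orbifold $\O_0$ of Theorem \ref{thm.two}.
\end{cor}

\begin{proof}
By \eqref{eq.main}, $I(\O_0)=I(M_1)+I(M_3)-I(M_2)=0$.
\end{proof}

In \cite[Theorem 5.15]{DGGW} the constant term is used to distinguish singular orientable $2$-orbifolds with $\chi(\O)\ge0$ from smooth oriented surfaces. The same term works in a somewhat larger range, and Theorem \ref{thm.match} shows that the full expansion cannot extend that range.

\begin{prop}\label{prop.surf}
Let $\O$ be a connected orientable $2$-orbifold with at least one cone point. If $\chi(\O)>-2$, then no metric on $\O$ has the heat expansion of a connected smooth surface. The bound is sharp: the torus with three cone points of order three has $\chi(\O)=-2$, and it carries a metric with the same heat expansion as a smooth metric on $S^2$.
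\end{prop}

\begin{proof}
Suppose that $\chi(\O)>-2$ and that \eqref{eq.cond} holds for a connected surface $M$. The genus of $|\O|$ is $0$ or $1$. In genus $0$, equation \eqref{eq.cond} gives $\chi(M)>2$, which is impossible. In genus $1$ it reads
$$2\chi(M)=\chi(\O)+\sum_i(m_i-1).$$
Thus the negative number $\chi(\O)$ is an integer, and so $\sum(1-1/m_i)=1$. This forces exactly two cone points, both of order two. But then $2\chi(M)=1$, a contradiction.

For three cone points of order three on a torus, the right side of \eqref{eq.cond} equals $2$, and Theorem \ref{thm.match} applies with $M=S^2$.
\end{proof}

The metrics in Theorem \ref{thm.match} are not explicit, and the construction gives no control beyond smoothness. In dimension at least six, the heat expansion fails to detect singularities even among connected locally symmetric spaces.

\begin{prop}\label{prop.hyp}
For every $n\ge6$ there are a connected singular orbifold $\O$ and a connected manifold $M$ of dimension $n$, both locally symmetric of nonpositive curvature, such that $Z_\O-Z_M=O(e^{-c/t})$ as $t\to0^+$ for some $c>0$.
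\end{prop}

\begin{proof}
Write $\approx$ for equality up to an error $O(e^{-c/t})$ with some $c>0$. Let $X_3$ be a closed connected $3$-manifold of constant curvature $-4$, and $X_5$ a closed connected $5$-manifold of constant curvature $-1$. Up to such an error, the heat trace of each is its volume times the diagonal value of the heat kernel of its universal cover. The explicit formulas for these kernels (see \cite{GN}) give
$$Z_{X_3}\approx\frac{\vol(X_3)\,e^{-4t}}{(4\pi t)^{3/2}},\qquad
Z_{X_5}\approx\frac{\vol(X_5)\,e^{-4t}}{(4\pi t)^{5/2}}\Bigl(1+\frac{2t}3\Bigr).$$
Let $T$ be a flat $2$-torus of area $6\pi$. By \eqref{eq.pillow} and Poisson summation,
$$Z_{T/\pm1}\approx\frac3{4t}+\frac12=\frac{3\pi}{4\pi t}\Bigl(1+\frac{2t}3\Bigr).$$
Choose flat tori $T'$ and $T''$ of dimension $n-5$ such that
$$3\pi\vol(X_3)\vol(T')=\vol(X_5)\vol(T'').$$
Then $\O=X_3\times(T/{\pm1})\times T'$ and $M=X_5\times T''$ satisfy $Z_\O\approx Z_M$.
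\end{proof}

\begin{rem}
We do not claim that the connected pairs of Theorem \ref{thm.match} or Proposition \ref{prop.hyp} are isospectral, and we have not been able to remove the second component in Theorem \ref{thm.two}. If the spectrum does distinguish connected singular orbifolds from manifolds, then any proof must use more than the heat expansion, by Theorem \ref{thm.match}, and must use connectedness in an essential way, by Theorem \ref{thm.two}.
\end{rem}

\end{document}
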